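# Optimal estimation of Bellman fixed points with tied actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the fixed point of a Bellman operator can be estimated from noisy evaluations when the optimal policy is not unique. Mou, Khamaru, Wainwright, Bartlett and Jordan bounded the error by a Gaussian complexity taken over all optimal policies, and conjectured that this bound is optimal in large samples. We disprove the conjecture in the local asymptotic minimax sense and determine how far it can fail. For horizon $H$ and $N$ noisy state-action pairs, the ratio of their complexity to the local minimax risk is at most of order $\min\{\sqrt{H\log N},H^{3/4}\}$, and this order is attained whenever $N\ge H^4$. A ratio of order $\sqrt H$ already occurs for two-action problems of polynomial size. We also construct one estimator that attains the exact local risk at every discounted instance with positive variances. Finally, we show that the conjectured complexity is correct, up to universal constants, when a policy must be returned together with the estimate.

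## 1 Introduction

Consider estimating the solution of a fixed-point equation $\theta^*=\mathbf h(\theta^*)$ from $n$ noisy evaluations of a contraction $\mathbf h$. If $\mathbf h$ is differentiable at $\theta^*$, classical theory identifies the difficulty of each instance. The best locally uniform error is $\mathbb E\|(I-\nabla\mathbf h(\theta^*))^{-1}W\|/\sqrt n$, where $W$ is Gaussian with the covariance of the noise.

Bellman operators are generally not differentiable where actions tie. Each optimal policy then gives its own linearization, and two ways of combining these have been proposed. Khamaru, Xia, Wainwright and Jordan [KXWJ21] proved a lower bound given by the largest standard deviation $\nu$ under any one optimal policy. Mou et al. [MKWBJ22] proved an upper bound given by the expected maximum error $\mathcal G$ over all optimal policies. In their Section 4.1, they conjectured that $\mathcal G$ is optimal for large $n$.

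These quantities can differ by a factor of the horizon $H$, because the upward bias from maximizing over noisy values accumulates along a trajectory. The conjecture therefore asks whether this bias is unavoidable. Writing $\mathfrak R$ for the local asymptotic minimax risk, we prove the following.

- Every instance satisfies $\mathfrak R\le\mathcal G\le C\min\{\sqrt{H\log(eN)},H^{3/4}\}\,\mathfrak R$. The factor is sharp up to a universal constant, including the logarithm (Theorem 2).
- There are two-action problems of size polynomial in $H$ with $\mathcal G\ge c\sqrt H\,\mathfrak R$. On these problems, solving the empirical Bellman equation wastes a factor of order $H$ in sample size (Theorem 3).
- For discounted problems with positive variances, one estimator attains $\mathfrak R$ without knowing the instance (Theorem 1).
- The joint task of estimating $\theta^*$ and choosing a policy has local risk between $\mathcal G/65$ and $3\mathcal G$ at every instance (Theorem 4).

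### 1.1 Related work

**Instance-dependent bounds for $Q$-functions:** The lower bound of [KXWJ21] is matched there, up to logarithms, if the optimal policy is unique or greedy policies satisfy a Lipschitz condition. Efficiency and Gaussian approximation results for averaged $Q$-learning use similar conditions [LYL+21, RSUN26]. To our knowledge, previous general bounds located $\mathfrak R$ only within a factor of order $H$.

**Nonregular functionals:** Hirano and Porter [HP12] showed that nondifferentiability rules out regular estimation. Song [Son14] found local minimax estimators for a class of functionals that includes a maximum of means. Inference for optimal values under ties is studied in [LvdL16, LLA+26]. Theorem 1 follows the classical limit-of-experiments method [vdV98]. Our main contribution is to bound the value of the resulting limit problem.

**Moment matching and value estimation:** Priors with matching moments were used for nonsmooth norms in [LNS99, CL11], and Gauss quadrature was used for Gaussian mixtures in [WY20]. The extra power of a logarithm caused by a one-sided constraint appears in the contamination model of [CDRV21]. We adapt these ideas to an arbitrary maximum of nonnegative linear forms. In Gaussian linear contextual bandits, Kong, Valiant and Brunskill [KVB19] showed that the optimal value can be estimated with fewer samples than a good policy requires. Theorem 3 uses a related mechanism: an average of absolute values of random projections behaves like a Euclidean norm.

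**Notation:** The letters $c,C$ denote positive universal constants. Maxima and inequalities between vectors are entrywise, and $\circ$ is the entrywise product. The letter $g$ denotes a standard Gaussian variable or vector, and $\mathrm i=\sqrt{-1}$.

## 2 Problem set-up and the local minimax risk

### 2.1 Problem formulation

Let $\mathcal Z$ be a finite set of state-action pairs, let $\partial$ be an additional terminal state, and fix $\gamma\in(0,1]$. An *instance* $\mathbb P$ is the law of independent rewards $R_z\in[-1,1]$ and next states $X_z$, for $z\in\mathcal Z$. We observe $n$ independent draws from $\mathbb P$. Define

$$\mathbf T(\theta)(z)=R_z+\gamma\max_a\theta(X_z,a),\qquad \mathbf h=\mathbb E\mathbf T,$$

with the convention $\theta(\partial,\cdot)=0$.

For a stationary, possibly randomized policy $\pi$, let $(A_\pi\theta)(z)=\gamma\,\mathbb E\sum_a\pi(a\mid X_z)\theta(X_z,a)$. We assume that $S_\pi=\sum_{t\ge0}A_\pi^t$ converges for every $\pi$, and define the horizon $H=\max_\pi\|S_\pi\mathbf 1\|_\infty$. After a change of sign, this covers the stochastic shortest path problems of [MKWBJ22]. It also covers discounted Markov decision processes (MDPs), for which $H=1/(1-\gamma)$.

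The $Q$-function of $\pi$ is $\theta^\pi=S_\pi\mathbb ER$, and $\theta^*=\max_\pi\theta^\pi$ is the fixed point of $\mathbf h$. An action at state $x$ is *optimal* if it maximizes $\theta^*(x,\cdot)$. Let $\Pi^*$ be the set of deterministic policies that use only optimal actions.

### 2.2 Complexity measures

Let $\sigma_z^2=\operatorname{Var}\mathbf T(\theta^*)(z)$, let $W\sim\mathcal N(0,\operatorname{diag}(\sigma_z^2))$, and let $N\ge1$ be the number of pairs with $\sigma_z>0$. Put

$$\|v\|_\star=\max_{\pi\in\Pi^*}\|S_\pi v\|_\infty,\qquad \mathcal G=\mathbb E\|W\|_\star,\qquad \mathcal W=\mathbb E\|W\|_\infty,$$

and $\nu^2=\max_{\pi\in\Pi^*,z}\operatorname{Var}(S_\pi W)(z)$. Then $\nu\,\mathbb E|g|\le\mathcal G\le H\mathcal W$. At a fixed confidence level, the leading term in the conjecture has order $\mathcal G/\sqrt n$.

The conjecture leaves the notion of optimality open. We adopt the one used for differentiable operators in [MKWBJ22, Section 3.2.1]. Let $\mathcal N_n(\Delta)$ be the set of instances $\mathbb Q$ with $D_{\rm KL}(\mathbb Q\|\mathbb P)\le\Delta/n$, and define

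$$\mathfrak R=\lim_{\Delta\to\infty}\liminf_{n\to\infty}\ \inf_{\hat\theta_n}\sup_{\mathbb Q\in\mathcal N_n(\Delta)}\sqrt n\,\mathbb E_{\mathbb Q}\|\hat\theta_n-\theta^*(\mathbb Q)\|_\infty. \tag{1}$$

The conjecture then reads $\mathfrak R\ge c\,\mathcal G$.

## 3 Main results

We first reduce (1) to a Gaussian problem and then compare its value with $\mathcal G$.

### 3.1 The exact local risk

Let $\mathbb U=\{u\in\mathbb R^{\mathcal Z}:u_z=0\text{ whenever }\sigma_z=0\}$, and define

$$\Psi(u)=\max_{\pi\in\Pi^*}S_\pi u. \tag{2}$$

This is the optimal $Q$-function for rewards $u$ when only the optimal actions of $\mathbb P$ are allowed. It is positively homogeneous, and

$$\|\Psi(u)-\Psi(v)\|_\infty\le\|u-v\|_\star,\qquad \|v\|_\star=\max_\pm\|\Psi(\pm v)\|_\infty. \tag{3}$$

**Theorem 1.** *(a) For every instance,*

$$\mathfrak R=\inf_T\sup_{u\in\mathbb U}\mathbb E\|T(u+W)-\Psi(u)\|_\infty,$$

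*where the infimum is over measurable maps.*

*(b) Fix $\mathcal Z$ and $\gamma<1$. There is one sequence of estimators $\hat\theta_n$ such that, for every instance with all $\sigma_z>0$ and every $\Delta$,*

$$\limsup_{n\to\infty}\sup_{\mathbb Q\in\mathcal N_n(\Delta)}\sqrt n\,\mathbb E_{\mathbb Q}\|\hat\theta_n-\theta^*(\mathbb Q)\|_\infty\le\mathfrak R.$$

The proof is in Appendix A. The expansion proved there also shows that the solution of the empirical Bellman equation has rescaled limiting error $\Psi(W)$. By (3), its expected norm lies between $\mathcal G/2$ and $\mathcal G$. Thus a gap between $\mathcal G$ and $\mathfrak R$ is a real loss for that estimator.

### 3.2 The sharp comparison

Our central result is the following.

**Theorem 2.** *(a) Every instance satisfies*

$$\mathfrak R\ge c\max\left\{\mathcal W,\ \frac{\mathcal G^2}{H\mathcal W\log(eN)},\ \frac{\mathcal G^4}{(H\mathcal W)^3}\right\}, \tag{4}$$

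*and*

$$1\le\frac{\mathcal G}{\mathfrak R}\le C\min\Big\{\sqrt{H\log(eN)},\ H^{3/4}\Big\}. \tag{5}$$

*(b) For every $H\ge2$ and integer $N\ge H^4$, there is a discounted MDP with horizon $H$ and at most $N$ noisy pairs such that*

$$\frac{\mathcal G}{\mathfrak R}\ge c\min\Big\{\sqrt{H\log(eN)},\ H^{3/4}\Big\}.$$

The two parts are proved in Sections 5.1 and 5.2. The contraction property alone gives the error bound $H\mathcal W$. By (4), the conjecture does hold whenever $\mathcal G$ is comparable to that bound.

### 3.3 Counterexamples of polynomial size

The extremal problems in Theorem 2(b) have very many noiseless actions. The conjecture also fails without them.

**Theorem 3.** *For every $H\ge2$, there are discounted MDPs with horizon $H$, at most $H^C$ states and at most two actions per state, of each of the following kinds:*

*(a) all $\sigma_z$ are positive and $\mathcal G\ge c\sqrt H\,\mathfrak R$;*

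*(b) all $\sigma_z$ equal one and $\mathcal G\ge cH^{1/4}\,\mathfrak R$.*

The proof is in Section 5.3. In particular, factors polylogarithmic in the size of the problem cannot repair the conjecture.

All our examples have $\theta^*=0$. Replacing discounting by termination with probability $1-\gamma$ therefore changes neither $\Psi$ nor $W$, so they are also counterexamples for stochastic shortest paths.

### 3.4 Estimation together with control

Suppose that a procedure must also return a stationary policy $\hat\pi_n$. Define $\mathfrak R^{\rm ctl}$ as in (1), with the loss

$$\|\hat\theta_n-\theta^*(\mathbb Q)\|_\infty+\|\theta^{\hat\pi_n}(\mathbb Q)-\theta^*(\mathbb Q)\|_\infty.$$

**Theorem 4.** *Every instance satisfies $\mathcal G/65\le\mathfrak R^{\rm ctl}\le3\mathcal G$.*

The proof is in Appendix B. Sample size scales as the square of the local risk. Requiring a policy can therefore multiply the sample size by a factor of order $\min\{H\log(eN),H^{3/2}\}$, and by no more.

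## 4 Consequences for specific problems

### 4.1 Uniform transitions

The other proposed complexity, $\nu$, also fails to describe the local risk.

**Corollary 1.** *For every $H\ge2$, some two-action MDP with horizon $H$ and $\lceil H^2\rceil$ states has $\nu\le2$ and $\mathfrak R\ge cH/\log^{3/2}H$.*

*Proof.* Take $d=\lceil H^2\rceil$ states, uniform transitions, and rewards that are fair random signs. Every policy is optimal, and $(S_\pi u)(z)=u_z+\frac{H-1}d\sum_xu(x,\pi(x))$. Hence $\nu\le2$, $\mathcal G\ge cH$ and $\mathcal W\le C\sqrt{\log H}$. Apply (4). ∎

### 4.2 Values of noisy linear programs

The testing argument in Section 5.1 uses only that the rows of $S_\pi$ are nonnegative and have bounded sums. It therefore also proves the following.

**Corollary 2.** *Let $K\subset\{\mu\in\mathbb R^d_+:\sum_i\mu_i\le1\}$ be nonempty and compact. Put $F(v)=\max_{\mu\in K}\langle\mu,v\rangle$ and $w=\mathbb EF(g)$. Then*

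$$\inf_{\hat F}\sup_{v\in\mathbb R^d}\mathbb E|\hat F(v+g)-F(v)|\ge c\,\frac{\max\{w^2,w^4\}}{\log^{3/2}(ed)}.$$

Lemma 2 below shows that the term $w^2/\log^{3/2}(ed)$ cannot be improved in general.

## 5 Proofs

By Theorem 1(a), we may work throughout with the observation $Y=u+W$.

### 5.1 Proof of Theorem 2(a)

The key step shows that a small Gaussian perturbation, mixed with a little negative mass, cannot be distinguished from a perturbation that is uniformly bounded above.

**Lemma 1.** *Let $L\ge1$ be an integer, let $0<\tau\le1/4$, and put $b=C\min\{\tau^2L^{3/2},\tau^{4/3}L^{1/2}\}$. There are finitely supported variables $U_0\le b$ and $Z\ge0$, with $\mathbb EZ\le b$, such that*

$$d_{\rm TV}(U_0+g',U_1+g')\le e^{-L},\qquad U_1=B\tau g-(1-B)Z.$$

*Here $B$ is Bernoulli$(1/2)$, $g'$ is standard Gaussian, and $U_0,Z,B,g,g'$ are independent.*

We prove this lemma in Section 5.4.1.

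**Step 1: Two priors.** Order the noisy coordinates so that $\sigma_1\ge\dots\ge\sigma_N$, and put $L_i=\lceil6+2\log i\rceil$. Since $\mathcal W\ge\sigma_i\,\mathbb E\max_{j\le i}|g_j|$, we have $\sigma_i\sqrt{L_i}\le C\mathcal W$.

Apply Lemma 1 independently in each coordinate with parameters $(L_i,\tau)$, and multiply by $\sigma_i$. This gives two priors on $\mathbb U$. The resulting laws of $Y$ differ in total variation by at most $\sum_ie^{-L_i}<0.005$. Set

$$\bar b=C\mathcal W\min\{\tau^2\log(eN),\tau^{4/3}\}.$$

Under the first prior, $u\le\bar b\mathbf 1$. Under the second, $u=\tau B\circ W'-(\mathbf 1-B)\circ\zeta$. Here $B,W',\zeta$ are independent, $W'$ has the law of $W$, $\zeta\ge0$, and $\mathbb E\zeta\le\bar b\mathbf 1$.

**Step 2: Separation.** Write $\Phi(u)=\max_z\Psi(u)(z)=\max_\mu\langle\mu,u\rangle$, where $\mu$ ranges over the rows of $S_\pi$ for $\pi\in\Pi^*$. These rows are nonnegative and sum to at most $H$. Hence $\Phi(u)\le H\bar b$ under the first prior.

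The Gaussian Poincaré inequality gives $\operatorname{Var}\|W\|_\star\le\nu^2\le1.571\,\mathcal G^2$. By the Paley–Zygmund inequality, $\|W'\|_\star\ge\mathcal G/2$ with probability at least $0.097$. The vectors $B\circ W'$ and $(\mathbf 1-B)\circ W'$ have the same symmetric law and sum to $W'$. Also, $\|v\|_\star=\max_\pm\Phi(\pm v)$. It follows that

$$\Pr\{\Phi(B\circ W')\ge\mathcal G/4\}\ge0.024.$$

Choose a row $\mu$ attaining $\Phi(B\circ W')$. It is independent of $\zeta$, so Markov's inequality gives $\langle\mu,\zeta\rangle\le2H\bar b$ with conditional probability at least $1/2$. Thus, under the second prior, $\Phi(u)\ge\tau\mathcal G/4-2H\bar b$ with probability at least $0.012$.

**Step 3: Testing.** For a small constant $c$, choose

$$\tau=c\max\left\{\frac{\mathcal G}{H\mathcal W\log(eN)},\ \Big(\frac{\mathcal G}{H\mathcal W}\Big)^3\right\}.$$

Then $\tau\le1/4$ and $H\bar b\le\tau\mathcal G/24$. So $\Phi\le\tau\mathcal G/24$ under the first prior, while $\Phi\ge\tau\mathcal G/6$ with probability at least $0.012$ under the second.

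Suppose an estimator of $\Phi$ exceeds the midpoint of these two values with probability $p$ under the first prior. Its error is then at least $\tau\mathcal G/16$ with probability at least $p$ under the first prior, and with probability at least $0.012-(p+0.005)$ under the second. Its maximum risk is therefore at least $c\tau\mathcal G$. An estimator of $\Psi$ yields one of $\Phi$ with no larger error, which proves the last two bounds in (4).

**Step 4: Conclusion.** The map $\theta\mapsto\theta-\max_{\pi\in\Pi^*}A_\pi\theta$ is $2$-Lipschitz and sends $\Psi(u)$ to $u$. Estimating the Gaussian mean $u$ has minimax risk $\mathcal W$, so $\mathcal W\le2\mathfrak R$. This completes (4). Substituting $\mathcal W\le2\mathfrak R$ into the other two bounds gives the upper bound in (5). The lower bound in (5) follows from (3) by taking $T=\Psi$. ∎

### 5.2 Proof of Theorem 2(b)

**Lemma 2.** *Let $d\ge e^{44}$ and $0<\kappa\le1$. There is a polytope $K\subset\{\mu\in\mathbb R^d_+:\sum_i\mu_i\le6\}$ whose support function $F$ satisfies $\mathbb EF(g)\ge c\sqrt\kappa$ and has an estimator with*

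$$\sup_{v\in\mathbb R^d}\mathbb E|\hat F(v+g)-F(v)|\le C\big(\kappa\log^{-3/2}d+d^{-1/4}\big).$$

This lemma is proved in Section 5.4.2. Since $\mathcal G\ge\mathfrak R$, we may assume that $H$ is large. Take $d=\min\{N,\lfloor e^{\sqrt H}\rfloor\}\ge H^4$ and $\kappa=(\log d)^2/H\le1$.

The MDP has discount $\gamma=1-1/H$, a root, and leaves $0,1,\dots,d$. The root has one action for each vertex $\mu$ of $K$. That action leads to leaf $i\ge1$ with probability $\mu_i/6$, and otherwise to leaf $0$. Every leaf returns to the root. Rewards are fair random signs at leaves $1,\dots,d$ and are zero elsewhere.

Here $\theta^*=0$ and every action is optimal. Identify $u\in\mathbb U$ with its leaf coordinates $v$. Under rewards $u$, the optimal value at the root is

$$V=\frac{\gamma F(v)}{6(1-\gamma^2)}.$$

Hence $\mathcal G\ge cH\sqrt\kappa=c\sqrt H\log d$. The entries of $\Psi(u)$ are $\gamma V$, $v_i+\gamma V$ and $\gamma\langle\mu,v\rangle/6+\gamma^2V$. Estimate $V$ using $\hat F$, and replace the other occurrences of $v$ by its observation. This gives

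$$\mathfrak R\le CH\big(\kappa\log^{-3/2}d+d^{-1/4}\big)+C\sqrt{\log d}\le C\sqrt{\log d}.$$

Thus $\mathcal G/\mathfrak R\ge c\sqrt{H\log d}$, as required. ∎

### 5.3 Proof of Theorem 3

When all variances are positive, the local parameter can add an arbitrary offset to every action. The next lemma, proved in Section 5.4.3, allows for this.

**Lemma 3.** *Let $k\ge1$ and $d\ge\max\{C,k^{48}\}$ be integers, and put $J=d^3$. There are vectors $a_j^\pm\in\mathbb Z_+^d$, each with entries summing to $k$, such that*

$$F(v,\rho)=\frac1J\sum_{j=1}^J\max_\pm\{\rho_j^\pm+\langle a_j^\pm,v\rangle\}$$

*satisfies $\mathbb EF(g,0)\ge c\sqrt k$. Moreover, for every $\rho$ there is an estimator with*

$$\sup_v\mathbb E|\hat F_\rho(v+g)-F(v,\rho)|\le C/\sqrt{\log d}.$$

Again assume that $H$ is large. Put $\gamma=1-1/H$, $d=\lceil H^{48}\rceil$ and $\Lambda=\log H$. Fix $k,M\in[1,H]$, with $k$ an integer, and $\varsigma\in(0,1]$. The MDP has three kinds of states.

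- The root $o$ moves to a uniformly random gate $j\le J$.
- At gate $j$, action $\pm$ leads to leaf $i$ with probability $(a_j^\pm)_i/k$.
- A leaf returns to the root with probability $1/M$, and otherwise stays in place.

Rewards are fair random signs at the leaves, and $\varsigma$ times fair random signs elsewhere. Thus $\theta^*=0$ and every action is optimal.

Put $\alpha=(1/H+\gamma/M)^{-1}\in[M/2,2M]$ and $\beta=1-\alpha/H$. Let $v$ be the leaf coordinates of $u$, and let $\rho_j^\pm=ku_{j,\pm}/(\gamma\alpha)$. Solving the Bellman equation gives

$$\Psi(u)(i)=\alpha v_i+\beta V,\qquad \Psi(u)(j,\pm)=u_{j,\pm}+\frac{\gamma\alpha}k\langle a_j^\pm,v\rangle+\gamma\beta V,$$

$$V=\Psi(u)(o)=\frac{u_o+\gamma^2\alpha F(v,\rho)/k}{1-\gamma^2\beta}.$$

The denominator lies between $\alpha/H$ and $(\alpha+2)/H$. Jensen's inequality in $\rho$ therefore gives $\mathcal G\ge cH/\sqrt k$.

To estimate $V$, round each $Y_{j,\pm}$ to a multiple of $\varsigma$ and form the corresponding $\hat\rho$. This vector takes countably many values and is independent of the leaf observations. Replacing $\rho$ by $\hat\rho$ and $u_o$ by $Y_o$ changes the numerator by at most $C\varsigma$ in expected absolute value. Now apply $\hat F_{\hat\rho}$ to the leaf observations. Use the estimate of $V$ together with $Y$ for the remaining entries of $\Psi$. Since $\mathcal W\le C\sqrt\Lambda$, we obtain

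$$\mathfrak R\le C\Big(\frac{H\varsigma}M+\frac H{k\sqrt\Lambda}+M\sqrt\Lambda\Big).$$

For (a), take $M=1$, $\varsigma=1/H$ and $k=\lceil H/\Lambda\rceil$. Then $\mathfrak R\le C\sqrt\Lambda$ and $\mathcal G\ge c\sqrt{H\Lambda}$.

For (b), take $\varsigma=1$, $M=\sqrt H\Lambda^{-1/4}$ and $k=\lceil\sqrt H\Lambda^{-3/4}\rceil$. Then $\mathfrak R\le C\sqrt H\Lambda^{1/4}$ and $\mathcal G\ge cH^{3/4}\Lambda^{3/8}$. ∎

### 5.4 Proofs of the key lemmas

#### 5.4.1 Proof of Lemma 1

Put $\lambda=16L^{3/2}$ and $s=\lambda\tau$. We construct the variables multiplied by $\lambda$, and mark them with tildes.

**An interpolation bound.** Let $y_0=1/2$ and $y_j=j^2$ for $1\le j\le2L$. For a polynomial $q$ of degree at most $2L$, put $\Gamma(q)=\sum_j|q(-y_j)|/y_j$. The Lagrange basis at the nodes $-y_j$ has the form $\ell_j(x)=\ell_j(0)\prod_{i\ne j}(1+x/y_i)$. For $j\ge1$,

$$|\ell_j(0)|=\frac1{2j^2-1}\cdot\frac{2\,((2L)!)^2}{(2L-j)!\,(2L+j)!}\le\frac2{j^2}.$$

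Since $\sum_j\ell_j(0)=1$, also $|\ell_0(0)|\le5$. Thus $|\ell_j(0)|\le3/y_j$ for every $j$. For $t\ge0$ we have $1+2t\le e^{\sqrt{2t}}$ and $\prod_{j\ge1}(1+t/j^2)\le e^{\pi\sqrt t}$. Therefore

$$|q(x)|\le3e^{5\sqrt{|x|}}\,\Gamma(q)\qquad\text{for all }x\in\mathbb C. \tag{6}$$

**The negative part.** For $0<\eta\le1/6$, let $\tilde Z$ equal $y_j$ with probability $\eta y_j^{-2}$, and zero otherwise. Then $\mathbb E\tilde Z\le4\eta$. If $q\ge0$ on $\mathbb R$, then $\mathbb E[\tilde Zq(-\tilde Z)]=\eta\Gamma(q)$.

We claim that $\eta$ and $\beta\ge0$ can be chosen, both at most $C\min\{s^2,s^{4/3}\}$, so that

$$\mathbb E[(sg-\beta)q(sg)]\le\eta\,\Gamma(q) \tag{7}$$

for every nonnegative $q$ of degree at most $2L$.

For $s\le1$, Gaussian integration by parts and Cauchy's estimate applied to (6) give $\mathbb E[sg\,q(sg)]=s^2\mathbb Eq'(sg)\le C_1s^2\Gamma(q)$. So when $s\le s_0:=\min\{1,(6C_1)^{-1/2}\}$, take $\beta=0$ and $\eta=C_1s^2$.

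When $s>s_0$, take $\eta=1/6$ and $\beta=C_2s^{4/3}$. On the event $sg>\beta$, we have $g>C_2s_0^{1/3}$ and $sg\le g^4/C_2^3$. Using (6) and $xe^{5\sqrt x}\le e^{6\sqrt x}$, for large $C_2$ the left side of (7) is at most

$$3\Gamma(q)\,\mathbb E\big[e^{g^2/4}\mathbf 1\{g>C_2s_0^{1/3}\}\big]\le\Gamma(q)/6.$$

This proves the claim. Consequently, $\tilde U_1=Bsg-(1-B)\tilde Z$ satisfies

$$\mathbb E[(\tilde U_1-\beta)q(\tilde U_1)]\le0 \tag{8}$$

for all such $q$.

**Quadrature.** Gauss quadrature [Sze75, Chapter 3] states that a law with infinite support and finite moments shares its first $2L-1$ moments with a law having exactly $L$ atoms. Let $\tilde U_0$ have this law for $\tilde U_1$, with atoms $x_1,\dots,x_L$. Apply (8) to $q(x)=\prod_{i\ne j}(x-x_i)^2$. The integrand has degree $2L-1$, so the inequality also holds for $\tilde U_0$, and it gives $x_j\le\beta$. Dividing by $\lambda$ yields $U_0\le b$ and $\mathbb EZ\le b$.

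We also have $\mathbb EU_0^{2j}\le\mathbb EU_1^{2j}$ for every $j$. Indeed, let $p$ be the polynomial of degree below $2L$ that matches $x^{2j}$ and its derivative at the atoms of $U_0$. The $2L$-th derivative of $x^{2j}$ is nonnegative, so the interpolation remainder formula gives $p(x)\le x^{2j}$. Hence $\mathbb EU_0^{2j}=\mathbb Ep(U_1)\le\mathbb EU_1^{2j}$.

**Total variation.** Since $Z\le\sqrt L/4$ and $\tau\le1/4$, for $j\ge2L$ we have

$$\mathbb EU_1^{2j}\le\max\{(2\tau^2)^jj!,\ (L/16)^j\}\le8^{-j}j!.$$

Relative to the standard Gaussian, $U_r+g'$ has density $\sum_j\mathbb E[U_r^j]\,\mathrm{He}_j/j!$, where $\mathrm{He}_j$ are the Hermite polynomials. Orthogonality and the Cauchy–Schwarz inequality give

$$d_{\rm TV}^2\le\frac14\sum_{j\ge2L}\frac{(\mathbb EU_0^j-\mathbb EU_1^j)^2}{j!}\le\sum_{j\ge2L}8^{-j}\le e^{-2L}.\qquad∎$$

#### 5.4.2 Proof of Lemma 2

We take $K$ to be a divergence ball. Its dual penalty has a band-limited second derivative, which allows the Gaussian noise to be deconvolved.

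**The penalty.** Put $p=(\log d)/44\ge1$, and define the entire functions

$$\mathsf S(z)=\frac{\sinh\sqrt z}{\sqrt z},\qquad\omega(x)=\mathsf S(x-x^2/p^2)^4.$$

On the real line, $\omega$ is nonnegative and symmetric about $p^2/2$. It satisfies $\omega(x)\le\min\{1,x^{-2}\}$ for $x\le0$, $\omega\le e^{2p}$ on $[0,p^2]$, and $1/5\le\omega\le2$ on $[-1,1]$. In particular, $\|\omega\|_1\le2e^{3p}$. For complex $x$, the bound $|\mathsf S(z)|\le e^{\sqrt{|z|}}$ gives $|\omega(x)|\le e^{2p+4|x|/p}$. So $\omega$ has exponential type at most $4/p$.

Define $\psi$ by $\psi(0)=0$ and $\psi'(x)=\int_{-\infty}^x\omega$. Let $\epsilon=d^{-1/4}$. Define $\psi_0$, with $\psi_0(0)=0$, by rounding $\psi'$ to multiples of $\epsilon$, upward for $x>0$ and downward for $x<0$. Then $\psi_0$ is convex and nondecreasing, with finitely many linear pieces. Moreover, $\psi_0\ge\psi$ and $\psi_0-\psi$ is $\epsilon$-Lipschitz.

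**The polytope.** Writing $\psi_0^*$ for the convex conjugate, set

$$K=\Big\{\mu:\frac1d\sum_i\psi_0^*(d\mu_i)\le\kappa\Big\}\subset\mathbb R_+^d.$$

This is a polytope. Since $\min\psi_0^*=0<\kappa$, Lagrange duality gives

$$F(v)=\inf_{s>0}\Big\{s\kappa+\frac1d\sum_is\,\psi_0(v_i/s)\Big\}. \tag{9}$$

Every $\mu\in K$ satisfies $\sum_i\mu_i\le F(\mathbf 1)\le\kappa+\psi_0(1)\le6$. For $|x|\le1$,

$$\psi_0^*(\psi'(x))\le\psi^*(\psi'(x))=\int_0^xy\,\omega(y)\,dy\le x^2.$$

Thus $K$ contains the vector with entries $\psi'(\sqrt\kappa\operatorname{sign}g_i)/d$. Since $\psi'(\sqrt\kappa)-\psi'(-\sqrt\kappa)\ge2\sqrt\kappa/5$, we get $\mathbb EF(g)\ge c\sqrt\kappa$.

**Deconvolution.** The function $s\mapsto s\psi_0(x/s)$ is nonincreasing. Restricting (9) to $s\ge p^{-3/2}$ therefore changes its value by at most $\kappa p^{-3/2}$.

For such $s$, put $f_s(x)=s\psi(x/s)$. Then $f_s''$ is bounded, has $L^1$ norm $\|\omega\|_1$, and has exponential type at most $\Omega=4\sqrt p$. Bernstein's inequality [Boa54, Chapter 11] states that $\|f'\|_q\le\Omega\|f\|_q$ for entire $f\in L^q(\mathbb R)$ of exponential type at most $\Omega$, where $1\le q\le\infty$. Hence the series

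$$\tilde f_s=\sum_{j\ge0}\frac{(-1/2)^j}{j!}f_s^{(2j)}$$

converges uniformly with all its derivatives. It satisfies $\tilde f_s'(-\infty)=0$ and $\|\tilde f_s''\|_1\le e^{\Omega^2/2}\|\omega\|_1\le2e^{11p}$. The same inequality justifies integrating its Taylor series term by term, which gives

$$\mathbb E\tilde f_s(x+g)=\sum_{i,j\ge0}\frac{(-1)^jf_s^{(2i+2j)}(x)}{2^{i+j}\,i!\,j!}=f_s(x).$$

For $Y=v+g$, define

$$\hat F=\inf_s\Big\{s\kappa+\frac1d\sum_i\big[\tilde f_s(Y_i)+s(\psi_0-\psi)(Y_i/s)\big]\Big\},$$

where $s$ ranges over the rationals with $s\ge p^{-3/2}$.

**The error.** Let $D(x)=\frac1d\sum_i[(Y_i-x)_+-\mathbb E(Y_i-x)_+]$. Then $\frac1d\sum_i[\tilde f_s(Y_i)-f_s(v_i)]=\int\tilde f_s''D$. Therefore

$$|\hat F-F(v)|\le\kappa p^{-3/2}+2e^{11p}\sup_x|D(x)|+\epsilon\|g\|_1/d.$$

To bound $D$, symmetrize with an independent copy $Y'$ and random signs, and use

$$(Y_i-x)_+-(Y_i'-x)_+=(Y_i-Y_i')\int_0^1\mathbf 1\{tY_i+(1-t)Y_i'>x\}\,dt.$$

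Given $Y,Y',t$, varying $x$ produces partial sums of the signed terms in a fixed order. Doob's inequality thus gives $\mathbb E\sup|D|\le2\sqrt{2/d}$. Since $e^{11p}=d^{1/4}$, the lemma follows. ∎

#### 5.4.3 Proof of Lemma 3

**The vectors.** Draw each $a_j^\pm$ as a sum of $k$ independent, uniformly chosen coordinate vectors, and put $a_j=a_j^+-a_j^-$. For large $d$, the following hold together with positive probability.

1. At least half of the indices $j$ use $2k$ distinct coordinates.
2. Each coordinate is used at most $4kJ/d$ times in total.
3. For every $x\in\mathbb R^d$,
$$\bigg|\frac1J\sum_j\cos\langle a_j,x\rangle-\Big|\frac1d\sum_me^{\mathrm ix_m}\Big|^{2k}\bigg|\le d^{-1/2}.$$

The first two properties follow from the Markov and Chernoff inequalities. In the third, the second term is the expectation of the first. Both terms are periodic and $2k$-Lipschitz in $\|\cdot\|_\infty$. It thus suffices to obtain accuracy $d^{-1/2}/2$ on a grid of $(Ck\sqrt d)^d$ points. By Hoeffding's inequality, each point fails with probability at most $2e^{-d^2/8}$.

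Fix such vectors. Property 1 gives $\mathbb EF(g,0)=\frac1{2J}\sum_j\mathbb E|\langle a_j,g\rangle|\ge c\sqrt k$.

Put $\rho_j=\rho_j^+-\rho_j^-$. Then $F$ is an affine function of $v$ plus $\frac1{2J}\sum_j|\langle a_j,v\rangle+\rho_j|$. Insert the identity

$$|x|=\frac2\pi\int_0^\infty\frac{1-\cos tx}{t^2}\,dt,$$

and split the integral at $t_0=d^{-1/16}$ and $t_1=\sqrt{(\log d)/2}$.

**High frequencies.** This part is at most $1/t_1$, and we estimate it by zero.

**Low frequencies.** We estimate this part, together with the affine term, by substituting $Y=v+g$. The low-frequency part of $|x|$ has first derivative bounded by $2$ and second derivative bounded by $t_0$. So the bias is at most $k^2t_0$. By property 2, each partial derivative of the estimator is bounded by $6k/d$. The Gaussian Poincaré inequality then bounds its standard deviation by $6k/\sqrt d$.

**Middle frequencies.** Let $j$ be uniform, and let $t$ independently have density proportional to $t^{-2}$ on $[t_0,t_1]$. Give complex functions of $(j,t)$ the real inner product $\langle f,f'\rangle=\operatorname{Re}\mathbb E[f\overline{f'}]$. Define unit vectors

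$$\chi_v=e^{\mathrm it\langle a_j,v\rangle},\qquad\xi=e^{-\mathrm it\rho_j}.$$

The middle part equals $1-\langle\chi_v,\xi\rangle$ multiplied by a constant that is at most $1/t_0$.

First fix $y\in\mathbb R^d$. For $t\le t_1$, the statistic $e^{t^2/2}\frac1d\sum_me^{\mathrm it(Y_m-y_m)}$ is unbiased for $\frac1d\sum_me^{\mathrm it(v_m-y_m)}$, with standard deviation at most $d^{-1/4}$. Truncate its modulus at one, raise it to the power $2k$, and average over $t$. By property 3, this estimates $\langle\chi_v,\chi_y\rangle$ with mean absolute error at most $3kd^{-1/4}$, for every $v$.

Next apply matching pursuit [MZ93] with $\epsilon=d^{-1/8}$, starting from the residual $\xi'=\xi$. While some $y$ has $\alpha=\langle\xi',\chi_y\rangle$ with $|\alpha|>\epsilon$, subtract $\alpha\chi_y$ from $\xi'$. Each step lowers $\|\xi'\|^2$ by $\alpha^2\ge\epsilon|\alpha|$. The process therefore stops with

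$$\xi=\sum_l\alpha_l\chi_{y_l}+\xi',\qquad\sum_l|\alpha_l|\le1/\epsilon,\qquad\sup_v|\langle\chi_v,\xi'\rangle|\le\epsilon.$$

Combining the estimators of $\langle\chi_v,\chi_{y_l}\rangle$ estimates $\langle\chi_v,\xi\rangle$ with mean absolute error at most $4kd^{-1/8}$.

The three parts together have error at most $1/t_1+Ck^2d^{-1/16}\le C/\sqrt{\log d}$. ∎

## 6 Discussion

The Gaussian complexity of [MKWBJ22] gives the difficulty of estimating a Bellman fixed point together with a policy. For estimation alone it can be too large, by a worst-case factor of order $\min\{\sqrt{H\log N},H^{3/4}\}$. Three questions remain.

- **Positive variances:** When every pair is noisy, our results determine the worst ratio only up to a factor $\sqrt{\log N}$. We do not know whether it is always $O(\sqrt H)$ in that case.
- **Finite samples:** Like the conjecture, our results concern large $n$ at a fixed instance. They do not characterize the risk at sample sizes where near-ties remain unresolved.
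- **Computation:** The estimator of Theorem 1(b) solves a minimax problem, and we make no claim about its running time. It is open whether an efficient correction to stochastic approximation can attain $\mathfrak R$.

## Appendix A. Proof of Theorem 1

Asymptotic terms below may depend on $\mathbb P$ and $\Delta$, but are uniform over $\mathbb Q\in\mathcal N_n(\Delta)$. Let $\hat{\mathbf h}$ be the sample average of $\mathbf T$, and put

$$u_n=\sqrt n\,(\mathbf h_{\mathbb Q}(\theta^*)-\theta^*),\qquad Y_n=\sqrt n\,(\hat{\mathbf h}(\theta^*)-\theta^*).$$

We use the mean central limit theorem [Gol10]: for i.i.d. centered variables $\xi_i$ with variance $\sigma^2>0$, the Wasserstein-1 distance between $n^{-1/2}\sum_{i\le n}\xi_i$ and $\mathcal N(0,\sigma^2)$ is at most $\mathbb E|\xi_1|^3/(\sigma^2\sqrt n)$. Applied to each coordinate, it shows that $Y_n-u_n$ converges to $W$ in this distance.

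### A.1 Two reductions

For a policy $\pi$, obtain $\bar\pi$ by moving, in each state, the mass on non-optimal actions to a fixed optimal action.

**Lemma 4.** *The vectors $u_n$ stay in a bounded subset of $\mathbb U$. Uniformly over policies supported on optimal actions,*

$$\sqrt n\,(\theta^\pi(\mathbb Q)-\theta^*)=S_\pi u_n+o(1).$$

*For large $n$, every policy satisfies $\theta^\pi(\mathbb Q)\le\theta^{\bar\pi}(\mathbb Q)$. Consequently, $\sqrt n\,(\theta^*(\mathbb Q)-\theta^*)=\Psi(u_n)+o(1)$.*

*Proof.* By Pinsker's inequality, mean rewards and transition probabilities change by $O(n^{-1/2})$, and hence so do the matrices $S_\pi$. Absolute continuity gives $u_n\in\mathbb U$. If $\pi$ is greedy for a vector $\theta$, then

$$\theta^\pi(\mathbb Q)-\theta=S_\pi(\mathbb Q)(\mathbf h_{\mathbb Q}(\theta)-\theta). \tag{10}$$

Taking $\theta=\theta^*$ proves the first expansion. In particular, $\theta^{\bar\pi}(\mathbb Q)$ eventually ranks optimal actions above non-optimal ones. Under $\mathbb Q$ we then have $\theta^{\bar\pi}-\theta^\pi=S_\pi(A_{\bar\pi}-A_\pi)\theta^{\bar\pi}\ge0$. Maximizing over deterministic policies gives the last claim. ∎

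**Lemma 5.** *Let $\varpi$ be a prior on $\mathbb U$ with finite mean, and consider the observation $u+W$. Then $\mathfrak R$ is at least the Bayes risk for the loss $\|\theta-\Psi(u)\|_\infty$. Likewise, $\mathfrak R^{\rm ctl}$ is at least the Bayes risk for*

$$\|\theta-\Psi(u)\|_\infty+\|\Psi(u)-S_\pi u\|_\infty, \tag{11}$$

*where $\pi$ ranges over policies supported on optimal actions.*

*Proof.* Put $[u,y]=\sum_{z:\sigma_z>0}u_zy_z/\sigma_z^2$, and define

$$d\mathbb Q_{n,u}\propto\exp\big([u,\mathbf T(\theta^*)-\theta^*]/\sqrt n\big)\,d\mathbb P.$$

The density factorizes, so $\mathbb Q_{n,u}$ is an instance. Uniformly for $u$ in a ball $K$, Taylor expansion gives $nD_{\rm KL}(\mathbb Q_{n,u}\|\mathbb P)\to[u,u]/2$ and $u_n\to u$. The sample likelihood ratio is $\exp([u,Y_n]-[u,u]/2+o(1))$.

Let $\mathcal L(a,u)$ denote either loss, and put

$$\beta_K(y)=\inf_a\int_K\mathcal L(a,u)\,e^{[u,y]-[u,u]/2}\,\varpi(du).$$

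This function is continuous and nonnegative. By Lemma 4, for large $\Delta$ every procedure has maximum rescaled risk at least $(1-o(1))\mathbb E_{\mathbb P}\beta_K(Y_n)-o(1)$. The lower limit of this expression is at least $\mathbb E\beta_K(W)$.

As $K$ grows, the integrals form an increasing family of continuous functions of $a$ with compact sublevel sets. Hence $\beta_K\uparrow\beta_{\mathbb U}$. Monotone convergence finishes the proof, since $\mathbb E\beta_{\mathbb U}(W)$ is the Bayes risk. ∎

### A.2 Proof of part (a)

Let $\mathfrak B$ be the supremum of the Bayes risks over finitely supported priors. It is at most the Gaussian minimax value, and Lemma 5 gives $\mathfrak B\le\mathfrak R$. It suffices to construct, for each $\epsilon>0$, a Lipschitz map $T_\epsilon$ with

$$\sup_{u\in\mathbb U}\mathbb E\|T_\epsilon(u+W)-\Psi(u)\|_\infty\le(1+\epsilon)\mathfrak B+2\epsilon. \tag{12}$$

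Indeed, Lemma 4 and the mean central limit theorem then give the same local bound for the estimator $\theta^*+T_\epsilon(Y_n)/\sqrt n$.

Fix a finite set $E\subset\mathbb U$. By homogeneity and the minimax theorem for finite parameter sets, some rule has risk at most $(1+\epsilon)\mathfrak B+\epsilon$ on $E$ under the noise $(1+\epsilon)W$.

Project its output at $y$ onto the box $\Psi(y)+[-m,m]^{\mathcal Z}$. By (3), this cannot increase the loss when $\|y-u\|_\star\le m$. Otherwise, the new loss is at most $2\|y-u\|_\star$. For a large $m$ that does not depend on $E$, the risk therefore increases by at most $\epsilon$.

Now average the rule over additional noise $\delta W'$, where $W'$ is an independent copy of $W$ and $1+\delta^2=(1+\epsilon)^2$. By Jensen's inequality, the averaged rule satisfies the bound (12) on $E$. It is a Gaussian smoothing of $\Psi$ plus a function bounded by $m$. Its Lipschitz constant and its value at zero are thus bounded independently of $E$. Let $E$ increase to a dense set and apply the Arzelà–Ascoli theorem to obtain $T_\epsilon$. ∎

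### A.3 Proof of part (b)

**The estimator.** Use $n_0=\lceil n/\log n\rceil$ samples as a pilot, and put $n_1=n-n_0$. Solve the pilot Bellman equation. In each state, raise every entry within $n^{-1/3}$ of the maximum to that maximum, and call the result $\tilde\theta$.

Form $\tilde\Psi$ as in (2) from the pilot transition frequencies and the greedy policies of $\tilde\theta$. Let $\tilde W$ have independent centered Gaussian coordinates whose standard deviations are the pilot standard deviations of $\mathbf T(\tilde\theta)$, rounded to multiples of $1/n$. Among $(\log n)$-Lipschitz maps, choose $T_n$ to minimize

$$\sup_{\|u\|_\infty\le\log^2n}\mathbb E\|T(u+\tilde W)-\tilde\Psi(u)\|_\infty \tag{13}$$

to within $1/n$. Only finitely many pairs $(\tilde\Psi,\tilde W)$ can occur, so this choice is measurable.

Compute $Y=\sqrt{n_1}(\hat{\mathbf h}(\tilde\theta)-\tilde\theta)$ from the remaining samples. Return $\tilde\theta+T_n(Y)/\sqrt{n_1}$, with entries truncated at $\pm1/(1-\gamma)$.

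**Its risk.** Put $\delta_n=\log n/\sqrt n$. By Hoeffding's inequality, the following hold outside an event of probability $O(1/n)$:

- the deterministic greedy policies of $\tilde\theta$ are exactly $\Pi^*$;
- $\tilde\theta$, the pilot transitions and the pilot standard deviations are within $O(\delta_n)$ of their counterparts under $\mathbb P$.

Because of the truncation, the exceptional event contributes $o(1)$ to the rescaled risk.

Condition on a pilot outside that event. Then $u=\mathbb EY$ has norm $O(\log n)$. By (10) and Lemma 4,

$$\sqrt{n_1}\,(\theta^*(\mathbb Q)-\tilde\theta)=\max_{\pi\in\Pi^*}S_\pi(\mathbb Q)u=\tilde\Psi(u)+o(1).$$

The Wasserstein distance between $Y-u$ and $\tilde W$ is $O(\delta_n)$. The rescaled risk is therefore at most the value of (13) at $T_n$, plus $o(1)$.

Here $\mathbb U=\mathbb R^{\mathcal Z}$, so for large $n$ the map $T_\epsilon$ is a candidate in (13). Its value is at most $(1+\epsilon)\mathfrak R+2\epsilon+o(1)$ by (12). Letting $\epsilon\downarrow0$ completes the proof. ∎

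## Appendix B. Proof of Theorem 4

**Upper bound.** Return $\theta^*+\Psi(Y_n)/\sqrt n$ and a policy $\hat\pi\in\Pi^*$ with $S_{\hat\pi}Y_n=\Psi(Y_n)$. By (3) and Lemma 4, the rescaled loss is at most $3\|Y_n-u_n\|_\star+o(1)$. The expectation of this bound tends to $3\mathcal G$.

**Lower bound.** Apply Lemma 5 with $u$ distributed as $W/8$. Write $u=\bar u+\eta$, where $\bar u$ is the posterior mean. Then $\eta$ is independent of the observation and has the law of $W/\sqrt{65}$, while $\bar u$ has the law of $W/(8\sqrt{65})$.

Let $\mathcal L$ be the loss (11) of any rule $(\hat\theta,\hat\pi)$. Since $\|\hat\theta-S_{\hat\pi}u\|_\infty\le\mathcal L$, the symmetry of $\eta$ gives $\mathbb E\|S_{\hat\pi}\eta\|_\infty\le\mathbb E\mathcal L$.

Every policy supported on optimal actions satisfies $-\Psi(-v)\le S_\pi v\le\Psi(v)$, and hence $\|S_\pi v\|_\infty\le\|v\|_\star$. Together with (3), this yields

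$$\|\Psi(\eta)\|_\infty\le\mathcal L+\|S_{\hat\pi}\eta\|_\infty+2\|\bar u\|_\star.$$

Take expectations and use $\mathbb E\|\Psi(W)\|_\infty\ge\mathcal G/2$ to get

$$\frac{\mathcal G}{2\sqrt{65}}\le2\,\mathbb E\mathcal L+\frac{\mathcal G}{4\sqrt{65}}.$$

Thus $\mathbb E\mathcal L\ge\mathcal G/(8\sqrt{65})\ge\mathcal G/65$. ∎
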